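\documentclass[12pt]{amsart}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Step}{Step}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SBB}{\overline{X}^{\rm SBB}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[Log minimal compactifications without flops]{Log minimal compactifications of \\ locally symmetric varieties, without flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Odaka's theorem that toroidal (resp., semitoric) compactifications are the $\Q$-factorial dlt (resp., log canonical) log minimal models. No minimal model program is run. The negativity lemma, applied to logarithmic vector fields, yields a Lipschitz estimate. This shows directly that every log minimal compactification, projective or not, is dominated by a toroidal one.
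\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be the Hermitian symmetric domain of a simple Lie group $G=\mathbb{G}(\R)$, with $\mathbb{G}$ defined over $\Q$. Let $X=\Gamma\backslash D$ be an arithmetic quotient, of dimension $n$. Compactifications of $X$ come from two sources:
\begin{enumerate}[(a)]
\item cone decompositions, which give the toroidal compactifications of \cite{AMRT} and the semitoric compactifications of \cite{Loo3, Loo4};
\item birational geometry, which singles out the log minimal models.
\end{enumerate}
The second notion is meant as follows.

\begin{Def}
A {\it compactification} of $X$ is a normal compact complex space $Y$ containing $X$ as the complement of a nowhere dense analytic subset. Put
$$\Delta_Y:=\sum_i \frac{d_i-1}{d_i}\overline{B_i}+(\text{the sum of the prime divisors in }Y\setminus X),$$
where the $B_i$ are the branch divisors of $D\to X$, of branch degrees $d_i$. We call $Y$ a {\it log minimal model} if $(Y,\Delta_Y)$ is log canonical (lc, for short) and $K_Y+\Delta_Y$ has non-negative degree on every curve. It is {\it good} if $K_Y+\Delta_Y$ is semiample. Projectivity is not required.
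\end{Def}

The passage from (a) to (b) goes back to Mumford \cite{Mum77}. The converse is the main theorem of Odaka \cite[Theorem 3.1]{Od22}, restated below as Theorem \ref{main}. His proof takes a fan from the dual complex of a dlt model $Y$. It joins $Y$ to the toroidal compactification of that fan by flops, using Hashizume's theorem \cite{Has}, and then checks inductively that each flop is toroidal. It therefore rests on the minimal model program for lc pairs. For the semitoric part, \cite{Od22} also refers to the results of Alexeev-Engel \cite[7.18]{AE} and Alexeev-Engel-Han \cite[\S 3]{AEH}. These say that a compactification lying between a toroidal one and the Satake-Baily-Borel compactification $\SBB$ is semitoric.

We replace the flops by one estimate. Let $V$ be a smooth toroidal compactification. On a curve contracted in $\SBB$, the log tangent bundle of $V$ is an iterated extension of trivial bundles. By the negativity lemma, the map from $V$ to any log minimal model then has bounded logarithmic derivatives. So it is Lipschitz in the directions of each boundary stratum, and if it is defined at one point of a stratum, it is defined at all of them. The argument is the same for dlt and lc models, and for projective and non-projective ones.

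Several other ingredients have earlier sources. Comparing discrepancies by the negativity lemma, and taking the fan from the dual complex, are as in \cite{Od22}. Moving an ideal off the strata by toroidal blow-ups is due to Tevelev; we follow Koll\'ar \cite{Kol} and Abramovich-Temkin-W{\l}odarczyk \cite{ATW}. We reprove what we need of \cite{AE, AEH}, keeping their idea of moving contracted curves by tori and abelian varieties. An analogue of the theorem for semi-abelian varieties is proved in \cite{Zhu}, by means of the minimal model program.

The paper is arranged as follows. In \S \ref{sec.review} we collect the classical facts that we use. In \S \ref{sec.main} we state the theorem, prove the estimate, and settle the toroidal case. In \S \ref{sec.semi} we settle the semitoric case.

\section{Reviewing the toroidal and semitoric boundaries}\label{sec.review}

We use the notation of \cite[Chapter III]{AMRT}. For a rational boundary component $F$, let $\Gamma_F\subset \Gamma$ be its stabilizer, $W(F)$ the unipotent radical of its normalizer, and $U(F)$ the center of $W(F)$. Put $U(F)_\Z=\Gamma\cap U(F)$ and $T(F)=U(F)_\C/U(F)_\Z$. The open cones $C(F)\subset U(F)$ are mutually disjoint, and $C(F)^+$ denotes the convex hull of the rational points of $\overline{C(F)}$.

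A {\it fan} is a $\Gamma$-admissible system of rational polyhedral decompositions of the cones $C(F)^+$. It is {\it regular} if each of its cones is generated by part of a basis of $U(F)_\Z$. It is {\it without self-intersection} if no two rays of one cone are $\Gamma$-equivalent. By reduction theory (\cite[Chapter II]{AMRT}), a rational polyhedral cone in $C(F)^+$ meets only finitely many $\Gamma_F$-translates of another one inside $C(F)$, and it is covered by finitely many cones of any fan.

Suppose that $\Gamma$ is neat and $\Sigma$ is regular, and put $V=\overline{X}^\Sigma$. Strata are understood to be locally closed and connected. The following facts are classical.

\begin{enumerate}
\item[(T1)] $V$ is smooth and $\Delta_V$ has normal crossings. They are simple (snc) if $\Sigma$ is without self-intersection. There is a morphism $\pi\colon V\to \SBB$ with $K_V+\Delta_V=\pi^*L$ for an ample $L$ (\cite[3.4]{Mum77}). Every fan has a regular refinement without self-intersection whose compactification carries a $\pi$-ample divisor supported on the boundary (\cite[IV \S 2]{AMRT}, \cite[Chapter 9]{Pink}).

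\item[(T2)] (\cite[III \S\S 4--6]{AMRT}) $D$ is open in $U(F)_\C\times \C^l\times F$, where $W(F)$ acts by maps of the form
$$(u,w,t)\mapsto (u+\alpha(w,t),\ w+\beta(t),\ t).$$
Let $V_F$ be the interior of the closure of $U(F)_\Z\backslash D$ in $T(F)_\Sigma\times \C^l\times F$. It is \'etale over $V$. It contains $O_\sigma\times \C^l\times F$ whenever $\sigma$ meets $C(F)$, where $O_\sigma$ is the torus orbit of $\sigma$. The union of these sets is a Galois covering of $\pi^{-1}(\Gamma_F\backslash F)$ with group $\Gamma_F/U(F)_\Z$, and on it $\pi$ is induced by $t$.

\item[(T3)] The group $\Gamma_F/(\Gamma\cap W(F))$ acts freely on $F\times C(F)$, and the image of $\Gamma_F$ in $GL(U(F))$ acts freely on $C(F)$. Indeed, both actions are properly discontinuous, and both groups are torsion free by neatness.

\item[(T4)] (\cite[III \S 7, Theorem 7.2]{AMRT}) The lc places of $(V,\Delta_V)$, i.e., the toroidal divisors, correspond bijectively to the $\Gamma$-orbits of primitive integral vectors of $\bigcup_F C(F)$. The vector is the monodromy around the divisor. For a holomorphic map $(\mathbb{D}^*)^k\times \mathbb{D}^{n-k}\to X$, where $\mathbb{D}$ is the disc, the $k$ monodromies lie in $U(F)_\Z\cap C(F)^+$ for some $F$. If they lie in one cone of $\Sigma$, the map extends to $\mathbb{D}^n\to V$.
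\end{enumerate}
If $\Gamma$ is not neat, $V_F\to \overline{X}^{\Sigma}$ is locally a quotient by a finite group.

Next we recall semi-fans. In the {\it unitary type} (\cite{Loo3}, \cite[\S 3]{AEH}), $D$ is a ball and the fiber of $\pi$ over a cusp is a torsor under an abelian variety. A semi-fan is a $\Gamma$-equivariant choice of an abelian subvariety at each cusp.

In the {\it orthogonal type} (\cite[\S\S 4, 6]{Loo4}; see also the summary in \cite[\S 2.2]{Shen}), $D$ comes from a rational quadratic form of signature $(2,n)$. A rational isotropic line $I$ gives a point $F$, with $l=0$ and $U(F)\simeq (I^\perp/I)_\R$. A rational isotropic plane $J$ gives a modular curve. The fiber $A_t$ of $\pi$ over a point $t$ of this curve is a torsor under an abelian variety isogenous to $E_t\otimes (J^\perp/J)$, where $E_t$ is the elliptic curve of $t$. If $J\supset I$, then $J$ also gives an isotropic ray $\rho\subset C(F)^+$.

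Consider a $\Gamma$-invariant system of face-to-face decompositions of the cones $C(F)^+$ into convex cones, which is finite and rational polyhedral on each rational polyhedral subcone. Looijenga's {\it support space} of $\rho$ has two equivalent descriptions:
\begin{enumerate}
\item[(S1)] the common zero set of the linear forms that vanish on $\rho$ and are non-negative on a given maximal member containing $\rho$;
\item[(S2)] the intersection of $(J^\perp/I)_\R$ with the spans of all members that properly contain $\rho$.
\end{enumerate}
The system is a semi-fan if the image $H_J$ of this space in $J^\perp/J$ is independent of $I\subset J$. It then selects the abelian subvarieties $E_t\otimes H_J$.

In both types, a semi-fan $\mathfrak{F}$ defines a compactification $\overline{X}^{\mathfrak{F}}$ over $\SBB$. It is refined by some fan $\Sigma$, and each such fan gives a morphism $\overline{X}^\Sigma\to \overline{X}^{\mathfrak{F}}$. For neat $\Gamma$ this morphism has the following property.
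\begin{enumerate}
\item[(S3)] On each abelian fiber of $\pi$ it is the quotient by the selected abelian subvariety. In the orthogonal type, it contracts the curve $\overline{O_\tau}$ of a wall $\tau\in\Sigma$ exactly when the two maximal cones adjacent to $\tau$ lie in one member of $\mathfrak{F}$.
\end{enumerate}
In particular, $\overline{X}^{\mathfrak{F}}$ determines $\mathfrak{F}$.

Finally, Borel's extension theorem \cite{Bor}, applied to a log resolution at neat level, shows that every compactification is bimeromorphic to $\SBB$. So it is Moishezon, i.e., an algebraic space. The {\it negativity lemma} \cite[3.39]{KM} states that if $q$ is a proper birational morphism of normal varieties, $-Z$ is $q$-nef and $q_*Z\ge 0$, then $Z\ge 0$. It holds for algebraic spaces too, by Chow's lemma and because it is \'etale local on the target.

\section{Log minimal models via logarithmic vector fields}\label{sec.main}

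\begin{Thm}[{\cite[Theorem 3.1]{Od22}}]\label{main}
Let $Y$ be a compactification of $X$, projective or not.
\begin{enumerate}
\item \label{m1} Let $\Gamma$ be neat. Then $Y$ is toroidal for a regular fan without self-intersection if and only if $(Y,\Delta_Y)$ is a $\Q$-factorial dlt log minimal model.
\item \label{m2} Let $\Gamma$ be arbitrary. If $Y$ is toroidal for a regular fan without self-intersection, then $(Y,\Delta_Y)$ is a $\Q$-factorial qdlt log minimal model.
\item \label{m3} Let $\Gamma$ be arbitrary and let $X$ be of unitary or orthogonal type. Then $Y$ is semitoric if and only if it is a (log canonical) log minimal model.
\end{enumerate}
All these log minimal models are good. A regular fan with self-intersection also gives a $\Q$-factorial good log minimal model. It is analytically locally snc if $\Gamma$ is neat, and locally a finite quotient of an snc pair in general.
\end{Thm}

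Here an lc pair is dlt if it is snc at the general point of each lc center. It is qdlt if, at the general point of each lc center of codimension $k$, there are $k$ $\Q$-Cartier components of coefficient one (\cite{dFKX}).

\begin{Rem}
Self-intersections are not mentioned in \cite{Od22}. They matter only in the easy direction, and when they occur, dlt and qdlt have to be read in the local sense above. For example, Igusa's compactification of $\mathcal{A}_2$ has an irreducible boundary and a zero-dimensional lc center.
\end{Rem}

The hard direction comes from the following extension theorem.

\begin{Thm}[Extension along strata]\label{ext}
Let $\Gamma$ be neat, $V$ the toroidal compactification for a regular fan, and $Y$ a log minimal model. Then the map $\varphi\colon (V,\Delta_V)\dashrightarrow (Y,\Delta_Y)$ is crepant, and $Y\dashrightarrow \SBB$ is a morphism. If the indeterminacy locus of $\varphi$ contains no stratum of $V$, then it is empty.
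\end{Thm}

\begin{Cor}\label{dom}
Let $\Gamma$ be neat and $Y$ a log minimal model. Then there are morphisms $\overline{X}^\Sigma\to Y\to \SBB$ extending the identity of $X$, where $\Sigma$ is regular without self-intersection and $\overline{X}^\Sigma$ is projective.
\end{Cor}

\begin{proof}[Proof of Corollary \ref{dom}, assuming Theorem \ref{ext}]
Take a projective snc toroidal compactification $V$, and an ideal $\mathcal{I}\ne 0$ on it whose blow-up maps to $Y$. Let $\mathcal{M}$ be the smallest ideal that contains $\mathcal{I}$ and is stable under logarithmic vector fields. It is locally generated by monomials in the boundary coordinates (\cite[3.4.2]{ATW}; cf.\ \cite{Kol}). So it becomes invertible after a sequence $V'\to V$ of blow-ups of closed strata. Write $\mathcal{I}\cO_{V'}=\mathcal{M}\cdot \mathcal{I}'$.

Suppose that $\mathcal{I}'$ lies in the ideal $\mathcal{I}_S$ of a closed stratum of $V'$. Then $\mathcal{M}\cdot\mathcal{I}_S$ contains $\mathcal{I}$ and is stable under the logarithmic vector fields of $V$. So it contains $\mathcal{M}$, which is absurd. Thus the zero set of $\mathcal{I}'$ contains no stratum. As $V'\dashrightarrow Y$ is defined off this set, Theorem \ref{ext} applies to $V'$.
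\end{proof}

Besides (T1), the proof of Theorem \ref{ext} uses just one property of the bundle $\mathcal{T}:=T_V(-\log \Delta_V)$.

\begin{Lem}\label{unip}
Let $\nu\colon R\to V$ be a morphism from a smooth compact connected curve, with $\pi\circ\nu$ constant. Then $\nu^*\mathcal{T}$ is an iterated extension of trivial line bundles.
\end{Lem}

\begin{proof}
We may assume that $\nu(R)$ lies over a boundary component $F$. By (T2), $\nu$ lifts to a map from the universal cover of $R$ to $V_F$. Along the lift, $t$ is constant, and the general point lies in $O_\sigma\times \C^l\times F$ for a single cone $\sigma$ meeting $C(F)$. So $\pi_1(R)$ acts through elements of $\Gamma_F$ that fix $t$ and preserve $\sigma$. They fix the sum of the primitive generators of $\sigma$, hence lie in $W(F)$ by (T3). By (T2), they act on the logarithmic frame $(\partial_u,\partial_w,\partial_t)$ of $V_F$ by unitriangular matrices.
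\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Take a common resolution $V\xleftarrow{p}W\xrightarrow{q}Y$ which is an isomorphism over $X$ and has snc boundary $\Delta_W$.

\setcounter{Step}{0}
\begin{Step}[Crepancy]
Write
$$K_W+\Delta_W=p^*(K_V+\Delta_V)+E=q^*(K_Y+\Delta_Y)+E'.$$
Both pairs are lc, so $E\ge 0$ is $p$-exceptional and $E'\ge 0$ is $q$-exceptional. Also $E-E'$ is $p$-nef and $E'-E$ is $q$-nef. The negativity lemma gives $E=E'$, i.e., $\varphi$ is crepant. Now $q^*(K_Y+\Delta_Y)=p^*\pi^*L$ with $L$ ample. So $\pi\circ p$ contracts the fibers of $q$ and factors through $Y$.
\end{Step}

\begin{Step}[Logarithmic derivatives have no poles]
The determinant of $T_W(-\log\Delta_W)\to p^*\mathcal{T}$ has divisor $E$. So sections of $p^*\mathcal{T}$ are vector fields on $W$ with poles bounded by $E$, and there is a homomorphism
$$p^*\mathcal{T}\otimes q^*\Omega^1_Y\longrightarrow \cO_W(E),\qquad \xi\otimes df\longmapsto \xi(f).$$
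Its image is a fractional ideal, trivial on $X$. After blowing up $W$ further, we may write the image as $\cO_W(-Z)$. Then $Z\ge -E$, so $q_*Z\ge 0$ by Step 1.

Let $R$ be the normalization of a curve contracted by $q$. The pull-back of $\Omega^1_Y$ to $R$ is a trivial bundle. By Step 1, Lemma \ref{unip} applies to $R\to V$. So $\cO_W(-Z)|_R$ is a quotient of an iterated extension of trivial line bundles, and therefore has a non-zero section. Thus $-Z$ is $q$-nef, and the negativity lemma gives $Z\ge 0$. That is, {\it $\xi(f)$ is holomorphic on $W$ for every local logarithmic vector field $\xi$ on $V$ and every local holomorphic function $f$ on $Y$.}
\end{Step}

\begin{Step}[The Lipschitz estimate]
Let $v\in V$. Take coordinates $(z,w)$ centered at $v$ with $\Delta_V=\{z_1\cdots z_k=0\}$, so that the stratum of $v$ is $\{z=0\}$. Let $\psi$ be a real $C^\infty$ function on $Y$, i.e., locally a smooth function of finitely many holomorphic functions. By Step 2 and the chain rule, the derivatives $\partial\psi/\partial w_j$ are bounded near each point of the compact set $p^{-1}(v)$. Hence, for some constant $c$,
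$$|\psi(z,w)-\psi(z,w')|\le c\,|w-w'|$$
for all points $(z,w),(z,w')$ of $X$ in a small polydisc around $v$.

By hypothesis, $\varphi$ is holomorphic at points $(0,w')$ arbitrarily close to $v$. Given $x\in p^{-1}(v)$, let $(z,w)\in X$ tend to $x$ in $W$. We get
$$|\psi(q(x))-\psi(\varphi(0,w'))|\le c\,|w'|.$$
Letting $w'\to 0$ shows that $\psi\circ q$ is constant on $p^{-1}(v)$. The functions $\psi$ separate the points of $Y$, so $q$ is constant on the fibers of $p$. Since $V$ is normal, $\varphi$ is a morphism. \qedhere
\end{Step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for the ``if'' part of \eqref{m3}]
There are three steps.

\setcounter{Step}{0}
\begin{Step}[Change of level and the easy direction]
Let $\Gamma'\subset\Gamma$ be a neat normal subgroup of finite index, and let $Y'$ be the normalization of $Y$ in $\Gamma'\backslash D$. Then $Y=Y'/(\Gamma/\Gamma')$, and $K_{Y'}+\Delta_{Y'}$ is the pull-back of $K_Y+\Delta_Y$. So $Y$ is a (good) log minimal model if and only if $Y'$ is (\cite[5.20]{KM}).

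If $Y$ is toroidal or semitoric, then $Y'$ lies between a smooth toroidal compactification $V$ and the Satake-Baily-Borel compactification. Pushing forward the formula in (T1) shows that $K_{Y'}+\Delta_{Y'}$ is the pull-back of $L$ and that $V\to Y'$ is crepant. So $Y$ is a good log minimal model.

If $Y$ is toroidal for a regular fan, it is locally the quotient of the snc chart $V_F$ by a finite group, which is trivial for neat $\Gamma$. So $Y$ is $\Q$-factorial, and its lc centers are the closures of its strata. If there is no self-intersection, a stratum of codimension $k$ lies on $k$ distinct boundary divisors. Then the pair is qdlt, and it is snc for neat $\Gamma$.
\end{Step}

\begin{Step}[The fan of a dlt model]
From now on, let $\Gamma$ be neat and let $Y$ be a $\Q$-factorial dlt log minimal model. By Corollary \ref{dom} and crepancy, $Y\setminus X$ is a union of lc centers, so it is the support of $\Delta_Y$.

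Let $S$ be an lc center of codimension $k$. Near a general point of $S$, the inclusion $X\subset Y$ is $(\mathbb{D}^*)^k\times\mathbb{D}^{n-k}\subset \mathbb{D}^n$. By (T4), its monodromies $N_1,\dots,N_k$ span a cone $\sigma_S$ in some $C(F)^+$, well defined up to $\Gamma$. The lc places with center $S$ are the monomial divisors with primitive weights $a\in\Z_{>0}^k$, and the monodromy around such a divisor is $\sum a_iN_i$. By crepancy, (T4) also lists the lc places of $Y$. Comparing the two lists and rescaling, we find that
\begin{equation}\label{bij}
\bigsqcup_S \Q_{>0}^{\operatorname{codim} S}\longrightarrow
\Gamma\backslash \Bigl\{\text{non-zero rational points of }\bigcup_F C(F)\Bigr\},\quad a\mapsto \sum a_iN_i,
\end{equation}
is a bijection which matches the integral points on the two sides. In particular, $N_1,\dots,N_k$ are linearly independent and form part of a lattice basis.

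Let $\Sigma$ consist of $\{0\}$ and the $\Gamma$-translates of the finitely many cones $\sigma_S$. It is closed under taking faces, as one sees at points near $S$. Suppose that the relative interiors of $\sigma_S$ and $\gamma\sigma_{S'}$ meet. Then they share a rational point $u$, say $u\in C(F)$, so that $\sigma_S\subset U(F)$. By \eqref{bij}, $S=S'$ and $\gamma u=u$. By (T3), $\gamma$ acts trivially on $U(F)$, so the two cones coincide. Finally, the cones are locally finite in each $C(F)$ by reduction theory, and they cover its rational points, hence all of it. So $\Sigma$ is a regular fan. It is without self-intersection, because the rays of $\sigma_S$ belong to distinct components of $\Delta_Y$.
\end{Step}

\begin{Step}[Identification with $V:=\overline{X}^\Sigma$]
The spaces $V$ and $Y$ have the same boundary divisors. By (T4), $Y\dashrightarrow V$ is holomorphic near the general point of each $S$. There it is a birational map of smooth spaces that contracts no divisor, hence a local isomorphism. It sends $S$ to the stratum of $\sigma_S$, since both are centers of the same lc places. Theorem \ref{ext} therefore gives a small morphism $h\colon V\to Y$.

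Suppose that $h$ contracts a curve $R$. By $\Q$-factoriality, each component $\Delta_i$ of $\Delta_V$ is pulled back from $Y$. So $\Delta_i\cdot R=0$, and $\Delta_i$ either contains $R$ or misses it. Thus $R$ lies in the stratum of a single cone $\sigma$.

Take a refinement $\mu\colon V'\to V$ as in (T1), and a cone $\sigma'\subset\sigma$ of it with $\dim\sigma'=\dim\sigma$. The stratum of $\sigma'$ maps isomorphically onto that of $\sigma$, so $R$ lifts to a compact curve $R'$ in it. Near this stratum, every boundary divisor of $V'$ is a rational combination of the $\mu^*\Delta_i$. So every divisor supported on the boundary has degree zero on $R'$. But one such divisor is ample over $\SBB$, where $R'$ is contracted. This is a contradiction. So $h$ is finite, and hence an isomorphism. \qedhere
\end{Step}
\end{proof}

\section{Allowing log canonical singularities -- the semi-fan}\label{sec.semi}

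Given Corollary \ref{dom}, the remaining implication is the result of \cite[7.18]{AE} and \cite[\S 3]{AEH} recalled in the introduction. We include a direct proof, which does not assume that $Y$ is projective.

We use {\it rigidity} in the following form. In a proper flat family with connected fibers over a connected base, if a holomorphic map contracts one fiber to a point, then it contracts all of them. Indeed, the condition is closed by flatness, and open because points have Stein neighborhoods.

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main} \eqref{m3}]
We may assume that $\Gamma$ is neat. Indeed, if the cover $Y'$ above is semitoric, then its semi-fan is determined by $Y'$. So the semi-fan is $\Gamma$-invariant, and it defines $Y$. A curve has only one compactification, so we may assume $n\ge 2$. In the orthogonal type we then have $n\ge 3$, since $G$ is simple. Take $g\colon V=\overline{X}^\Sigma\to Y$ as in Corollary \ref{dom}.

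\setcounter{Step}{0}
\begin{Step}[Abelian fibers]
Let $A_t$ be an abelian fiber of $\pi$. Let $B_t$ be the identity component of the group of translations preserving $g|_{A_t}$. If $g$ contracts a curve $R\subset A_t$, then by rigidity it contracts all translates of $R$, so $R-R\subset B_t$. Hence $g$ contracts exactly the curves in the $B_t$-orbits. In the unitary type, the $B_t$ form the semi-fan $\mathfrak{F}$, and we pass to Step 4.

In the orthogonal type, choose $t$ such that $E_t$ has no complex multiplication. Then $B_t=E_t\otimes H_J$ for a rational subspace $H_J\subset J^\perp/J$. By rigidity, $B_s\supset E_s\otimes H_J$ for all $s$. By symmetry, equality holds when $E_s$ has no complex multiplication. The spaces $g(A_s)$ are the fibers of an irreducible space over the modular curve, so they all have the same dimension. Hence equality holds for all $s$.
\end{Step}

\begin{Step}[Toric fibers]
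Let $F$ come from an isotropic line $I$, and write $g$ also for the map $V_F\to Y$. Call a wall $\tau$ {\it contracted} if $g(\overline{O_\tau})$ is a point. Call two maximal cones equivalent if they are joined by a chain of contracted walls. A {\it cell} is the union of the cones in one equivalence class.

Fix a cell $c$. The fixed points of its maximal cones and the curves of its contracted walls form a connected torus-invariant set, which $g$ maps to one point $y$. Let $f$ embed a neighborhood of $y$ in some $\C^r$, with $f(y)=0$. Then $f\circ g$ is defined on a connected neighborhood of that set which is invariant under the compact torus. So it is given there by a single Laurent series
$$f\circ g=\sum_{m\in P}a_m\chi^m,\qquad 0\neq a_m\in\C^r.$$
This series is holomorphic and vanishes at each of the fixed points. So every $m\in P$ is non-zero, and is non-negative on $c$.

For a non-zero cone $\tau\in\Sigma$, let $L_\tau\subset U(F)$ be the space of those $u$ whose real one-parameter subgroup preserves $g|_{O_\tau\cap V_F}$. If $\tau\subset c$, restricting the series to $O_\tau$ keeps just the exponents in $P_\tau:=\{m\in P: m|_\tau=0\}$. Hence
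\begin{equation}\label{ann}
L_\tau=\Ann(P_\tau).
\end{equation}
In particular, a wall $\tau\subset c$ is contracted if and only if $P_\tau=\emptyset$. This forces a wall with both sides in $c$ to be contracted. It also shows that each wall on the boundary of $c$ lies in a hyperplane $m=0$ with $m\in P$.

\begin{Claim}\label{cells}
The cells are convex and meet face to face.
\end{Claim}

To see this, let $x\in C(F)^+$ satisfy $m(x)\ge 0$ for all $m\in P$, and take a general $x_0\in c$. The segment $[x_0,x)$ meets finitely many cones, none of codimension two or more. Every $m\in P$ is positive on it, so each wall that it crosses is contracted. Hence $x\in c$. Thus $c$ is cut out in $C(F)^+$ by the inequalities $m\ge 0$, and so it is convex.

Next let $x\in c\cap C(F)$ lie in the relative interior of $\tau\in\Sigma$. The smallest face $\phi$ of $c$ containing $x$ is annihilated by $P_\tau$. Near $x$ it is cut out by the boundary walls through $x$, whose equations lie in $P_\tau$. So by \eqref{ann},
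\begin{equation}\label{span}
\operatorname{span}\phi=L_\tau,
\end{equation}
and this space does not depend on $c$. Therefore any other cell meets the relative interior of $\phi$ in an open and closed subset, and so either misses it or contains $\phi$. This proves Claim \ref{cells}.

The cells and their faces thus form a $\Gamma$-invariant system $\mathfrak{F}$ of decompositions. Since $\Sigma$ refines it, it is finite and rational polyhedral on each rational polyhedral subcone.
\end{Step}

\begin{Step}[Compatibility]
Let $\rho$ be the ray of an isotropic plane $J\supset I$, and let $L'$ be its support space. In $O_\rho\cap V_F$, the orbits of the subtorus given by $J^\perp/I$ cover the fibers $A_t$. Since $\pi$ factors through $g$, Step 1 shows that $L_\rho$ is the preimage of $H_J$ in $(J^\perp/I)_\R$.

By (S1) and \eqref{ann}, $L'\subset L_\rho$. Conversely, a member of $\mathfrak{F}$ that properly contains $\rho$ contains some $\tau\in\Sigma$ with $\tau\supsetneq\rho$. By \eqref{span}, its span contains $L_\tau$, and $L_\tau\supset L_\rho$ because $O_\tau\subset\overline{O_\rho}$. So (S2) gives $L_\rho\subset L'$. Hence $L'=L_\rho$, and its image $H_J$ does not depend on $I$. Thus $\mathfrak{F}$ is a semi-fan, and it selects the subvarieties $B_t$.
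\end{Step}

\begin{Step}[Conclusion]
By (S3), the morphisms $g$ and $h\colon V\to\overline{X}^{\mathfrak{F}}$ contract the same curves in the abelian fibers, and the same torus-invariant curves. Any other curve in a fiber of $\pi$ comes from a complete toric variety $\overline{O_\tau}$. Successive limits under one-parameter subgroups degenerate it to a connected union of invariant curves. By rigidity, $g$ contracts it if and only if $g$ contracts all of these, and the same holds for $h$.

So $g$ and $h$ contract the same curves. Their fibers are connected and projective, and their targets are normal. Therefore $Y\simeq\overline{X}^{\mathfrak{F}}$. \qedhere
\end{Step}
\end{proof}

\begin{thebibliography}{dFKX17}

\bibitem[ATW20]{ATW}
D.~Abramovich, M.~Temkin, J.~W{\l}odarczyk,
Principalization of ideals on toroidal orbifolds,
J. Eur. Math. Soc. 22 (2020). arXiv:1709.03185.

\bibitem[AE23]{AE}
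V.~Alexeev, P.~Engel,
Compact moduli of K3 surfaces,
Ann. of Math. 198 (2023). Numbering as in arXiv:2101.12186v2.

\bibitem[AEH21]{AEH}
V.~Alexeev, P.~Engel, C.~Han,
Compact moduli of K3 surfaces with a nonsymplectic automorphism,
arXiv:2110.13834.

\bibitem[AMRT]{AMRT}
A.~Ash, D.~Mumford, M.~Rapoport, Y.-S.~Tai,
Smooth compactifications of locally symmetric varieties,
second edition, Cambridge University Press (2010).

\bibitem[Bor72]{Bor}
A.~Borel,
Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem,
J. Differential Geom. 6 (1972), 543--560.

\bibitem[dFKX17]{dFKX}
T.~de Fernex, J.~Koll\'ar, C.~Xu,
The dual complex of singularities,
Adv. Stud. Pure Math. 74 (2017), 103--129.

\bibitem[Has20]{Has}
K.~Hashizume,
Relations between two log minimal models of log canonical pairs,
Internat. J. Math. 31 (2020), 2050103.

\bibitem[Kol19]{Kol}
J.~Koll\'ar,
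Partial resolution by toroidal blow-ups,
Tunis. J. Math. 1 (2019). arXiv:1608.02518.

\bibitem[KM98]{KM}
J.~Koll\'ar, S.~Mori,
Birational geometry of algebraic varieties,
Cambridge Tracts in Mathematics 134 (1998).

\bibitem[Loo03a]{Loo3}
E.~Looijenga,
Compactifications defined by arrangements, I: The ball quotient case,
Duke Math. J. 118 (2003), 151--187.

\bibitem[Loo03b]{Loo4}
E.~Looijenga,
Compactifications defined by arrangements, II: Locally symmetric varieties of type IV,
Duke Math. J. 119 (2003), 527--588.

\bibitem[Mum77]{Mum77}
D.~Mumford,
Hirzebruch's proportionality theorem in the non-compact case,
Invent. Math. 42 (1977), 239--272.

\bibitem[Od22]{Od22}
Y.~Odaka,
Semi-toric and toroidal compactifications as log minimal models, and applications to weak K-moduli,
arXiv:2203.09120.

\bibitem[Pin90]{Pink}
R.~Pink,
Arithmetical compactification of mixed Shimura varieties,
Bonner Math. Schriften 209 (1990).

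\bibitem[She26]{Shen}
D.~Shen,
The MMP singularities of GIT versus Baily-Borel compactifications, II: locally symmetric varieties of type IV,
arXiv:2612.38639.

\bibitem[Zhu26]{Zhu}
Y.~Zhu,
On quasi-Albanese morphisms for log canonical Calabi-Yau pairs II,
arXiv:2610.32782.

\end{thebibliography}

\end{document}
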